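\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ind}{\mathrm{ind}}
\DeclareMathOperator{\cl}{cl}

\title[Distal and non-distal expansions of Presburger arithmetic]{Distal and non-distal expansions of\\ Presburger arithmetic by a predicate}
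\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every infinite $R\subseteq\N$, the structure $(\Z,<,+,R)$ is distal if and only if the structure induced on $R$ by Presburger arithmetic is distal. We deduce distality for a class of predicates containing all sparse predicates and all sequences $\theta^n+O(1)$ with $\theta>1$. For algebraic $\theta$ this error term is optimal: any error bound tending to infinity allows a predicate for which the structure is NIP and has no distal expansion. This answers questions of Tong and Walsberg.
\end{abstract}

\maketitle

\section{Introduction}

Simon \cite{simondistal} introduced \emph{distality} to single out the NIP structures that have no stable behaviour. Its combinatorial consequences go well beyond those of NIP. Distal structures have uniformly definable cell decompositions over finite parameter sets \cite{CS2}, and their definable relations have the strong Erd\H{o}s--Hajnal property \cite{regularity}. The latter property passes to reducts, so a structure in which it fails cannot even be expanded to a distal one.

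Expansions of Presburger arithmetic by a predicate $R\subseteq\N$ are a natural setting in which to compare the two notions. Tong \cite{tong} proved that $(\Z,<,+,R)$ is distal when $R$ is sparse and congruence-periodic, and posed three problems. One was to remove congruence-periodicity, and this was done by Okura \cite{okura}. Another was to characterise the predicates that give a distal structure \cite[Problem~1.3]{tong}. The third was the following.

\begin{question}[{\cite[Question~1.2]{tong}}]\label{q:tong}
Can $(\Z,<,+,R)$ be NIP without being distal?
\end{question}

This paper treats the last two problems. Throughout, $(r_n:n\in\N)$ is the increasing enumeration of an infinite set $R\subseteq\N$. The \emph{induced structure} $R_\ind$ has universe $R$, and a relation $X\cap R^n$ for each $X\subseteq\Z^n$ definable in $(\Z,<,+)$.

\begin{maintheorem*}[Theorem \ref{transfer}, Corollaries \ref{nearlydistal} and \ref{final}]
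\leavevmode
\begin{enumerate}[(i)]
\item For every infinite $R\subseteq\N$, the structure $(\Z,<,+,R)$ is distal if and only if $R_\ind$ is distal.
\item The structure $(\Z,<,+,R)$ is distal for every nearly sparse $R$. In particular, it is distal if $R$ is sparse, or if $r_n=\theta^n+O(1)$ for some real $\theta>1$.
\item Let $\theta>1$ be algebraic, and let $\tau:\N\to\N$ tend to infinity. Then there is $R\subseteq\N$, with $|r_n-\theta^n|\leq\tau(n)$ for all large $n$, such that $(\Z,<,+,R)$ is NIP and has no distal expansion.
\end{enumerate}
\end{maintheorem*}

\emph{Near sparsity} is defined in Definition \ref{nearlysparse}. It covers $\{\lfloor(3/2)^n\rfloor:n\in\N\}$ and every sequence with $r_n\mid r_{n+1}$ for all $n$. Part (iii) answers Question \ref{q:tong} positively, and shows that the error term in (ii) cannot be relaxed at any algebraic $\theta$. Its proof passes through an NIP expansion of $(\N,<)$ with no distal expansion (Corollary \ref{Nexample}). This also answers the question of Walsberg, recorded in \cite[\S1]{tong}, of whether $(\N,<)$ has a non-distal NIP expansion.

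Part (i) needs no hypothesis on $R$, but it is a reduction and not a numerical test. There is a reason for this: Proposition \ref{universal} shows that classifying the distal predicates includes classifying the distal expansions of $(\N,<)$ by finitely many arbitrary relations.

Let us place these results in the literature. Sparse predicates go back to Semenov \cite{semenov}, and Lambotte and Point \cite{LP} proved NIP in the congruence-periodic case. The closest result to (ii) is Okura's theorem \cite{okura} that $(\Z,<,+,R)$ is distal for all \emph{almost sparse} $R$. Such predicates are nearly sparse, but not conversely (Example \ref{examples}). Sufficient conditions for the distality of an expansion appear in \cite{HN,ACGZ,okura}; Okura's also involves a distal structure on the predicate, together with back-and-forth and variable separation hypotheses that are verified using sparsity. The NIP analogue of (i), which we also prove, is an instance of a theorem of Chernikov and Simon \cite[Corollary~2.5]{CS1} once quantifiers can be restricted to $R$. Hawthorne \cite{hawthorne} took that route for $R=d^\N$.

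The obstruction to distality in (iii) is known. Jiang, Ne\v{s}et\v{r}il, Ossona de Mendez and Siebertz \cite[Theorem~50]{JNOS} used expanders to obtain a nowhere dense class of graphs without the strong Erd\H{o}s--Hajnal property; see also \cite{BL}. Our contribution is to make such graphs compatible with a well-order, and then with addition, without losing NIP.

A dp-minimal linear order is distal \cite[Corollary~2.30]{simondistal}, and our methods leave the following open.

\begin{question}
Is every expansion of $(\N,<)$ of finite dp-rank distal?
\end{question}

\subsection*{Strategy of our proof and structure of the paper}
Section \ref{sec:prelim} collects background, and shows that the structure induced on a nearly sparse predicate is a coloured linear order.

In Section \ref{sec:reduction} we prove (i) and (ii). Over a finite set of parameters, a formula in one variable is periodic between consecutive `breakpoints', and each breakpoint is computed from one parameter and a tuple from $R$. To isolate the type of an integer, it therefore suffices to isolate the type of the tuple that describes its two neighbouring breakpoints. That can be done inside $R_\ind$.

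Section \ref{sec:main} contains the main construction. A well-order provides Skolem functions, such as `the first neighbour of $v$ after $u$', and these must be kept under control. Starting from a finite ordered graph of large girth, we add the values of these functions as new vertices, and repeat this many times. In the limit, the original vertices cannot be distinguished from those added early, and on all these vertices the order behaves generically with respect to the graph. (For generic orders and NIP, compare \cite{SS}.) A back-and-forth argument then gives NIP.

In Section \ref{sec:coding} we encode the resulting graph in a small perturbation of $\theta^n$, which proves (iii).

\section{Preliminaries and basic facts}\label{sec:prelim}

We take $0\in\N$, and variables may be tuples. `Definable' means definable without parameters unless parameters are mentioned. In expansions of $(\N,<)$ or $(\Z,<,+)$ this is no restriction, as every element is definable. `Presburger' refers to $(\Z,<,+)$. By quantifier elimination, every Presburger formula is equivalent to a Boolean combination of strict linear inequalities and linear congruences with integer coefficients.

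\subsection{Distality and NIP}
Say that a formula $\psi(x)$ with parameters \emph{decides} $\phi(x;y)$ over $B$ if, for each $b\in B$, the truth value of $\phi(x;b)$ is constant on the set defined by $\psi$.

\begin{defn}\label{distaldefn}
A \emph{system of strong honest definitions} for $\phi(x;y)$ in $\cM$ is a finite set $\Psi$ of formulas $\psi(x;y^{(1)},\dots,y^{(k)})$ with the following property. For all $a\in M^x$ and non-empty finite $B\subseteq M^y$, there are $\psi\in\Psi$ and $c\in B^k$ such that $\psi(x;c)$ holds of $a$ and decides $\phi$ over $B$. The structure $\cM$ is \emph{distal} if every formula has such a system.
\end{defn}

This agrees with Simon's definition by \cite[Theorem~21]{CS2} and \cite[Proposition~2.3]{tong}. (Those sources take $|B|\geq2$; for $|B|=1$, add $\phi$ and $\neg\phi$ to $\Psi$.) A structure \emph{has a distal expansion} if some model of its theory is a reduct of a distal structure. A \emph{coloured order} is a linear order with any family of unary predicates.

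\begin{fact}\label{basic}
\leavevmode
\begin{enumerate}[(i)]
\item Both distality and NIP can be checked on formulas $\phi(x;y)$ with $|x|=1$ \textup{(\cite[Proposition~1.9]{ACGZ}, \cite{guide})}.
\item A formula $\phi(x;y)$ is NIP if and only if the number of $\phi$-types over finite sets $B$ is polynomially bounded in $|B|$. This is also equivalent to the truth value of $\phi(b;a_i)$ being eventually constant, for every $b$ and every indiscernible sequence $(a_i:i<\omega_1)$ in an $\aleph_2$-saturated model. NIP formulas are closed under Boolean combinations, and NIP passes to interpretable structures \cite{guide}.
\item Coloured orders are dp-minimal \cite[Appendix~A]{guide}, and hence NIP and distal \cite[Corollary~2.30]{simondistal}.
\end{enumerate}
\end{fact}

A relation $\rho\subseteq X\times Y$ has the \emph{strong Erd\H{o}s--Hajnal property} if there is $\delta>0$ such that all finite $A\subseteq X$ and $B\subseteq Y$ have subsets $A'$ and $B'$, with $|A'|\geq\delta|A|$ and $|B'|\geq\delta|B|$, for which $A'\times B'$ is contained in $\rho$ or disjoint from it. For a definable relation, this depends only on the theory.

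\begin{fact}[{\cite[Theorem~1.9]{regularity}}]\label{seh}
Every relation definable in a distal structure has the strong Erd\H{o}s--Hajnal property. Hence a structure that defines a relation without this property has no distal expansion.
\end{fact}

\subsection{Sums of structures}
A family of structures in a common language is \emph{uniformly NIP} if each partitioned formula has bounded VC-dimension across the family. Equivalently, all its ultraproducts are NIP. For example, any family of coloured orders is uniformly NIP.

Let $\cI$ be a relational structure on a set $I$, and let $(\cM_i:i\in I)$ be non-empty structures in a relational language $\mathcal{L}$. Their \emph{sum over $\cI$} has as its universe the disjoint union of the $M_i$; write $\iota$ for the projection to $I$. Each symbol of $\mathcal{L}$ is interpreted as the union of its interpretations in the summands. In addition, the sum carries the preimage under $\iota$ of each relation of $\cI$, including equality. Let $\cI^+$ be the expansion of $\cI$ by the sets $\{i:\cM_i\models\xi\}$, where $\xi$ ranges over $\mathcal{L}$-sentences. The next lemma is a standard argument in the style of Feferman and Vaught \cite{FV}.

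\begin{lemma}\label{sum}
If $(\cM_i:i\in I)$ is uniformly NIP and $\cI^+$ is NIP, then the sum over $\cI$ is NIP.
\end{lemma}
\begin{proof}
We claim that every formula is equivalent to a Boolean combination of formulas of two kinds:
\begin{enumerate}[(a)]
\item $\psi(\iota x_1,\dots,\iota x_n)$, where $\psi$ is a formula of $\cI^+$;
\item `$x_1,\dots,x_n$ lie in one summand and satisfy $\chi$ there', where $\chi$ is an $\mathcal{L}$-formula.
\end{enumerate}
This is clear for atomic formulas. To eliminate $\exists x$, split into cases according to which variables lie in the same summand. We may then assume that the matrix is a conjunction of one formula $\psi$ of kind (a), which specifies this partition of the variables, and one formula of kind (b) for each class. If the class of $x$ contains another variable $x'$, replace $\iota x$ by $\iota x'$ in $\psi$, and quantify over $x$ inside the summand. If $x$ is alone in its class, with formula $\chi(x)$, replace $\chi(x)$ by the predicate of $\cI^+$ for $\exists x\,\chi(x)$, and quantify in $\cI^+$. This proves the claim.

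Formulas of kind (a) are NIP by assumption. Consider a formula of kind (b), with variables on both sides of the partition (otherwise it is trivially NIP), and suppose that it shatters $d$ tuples. Some instance holds of all of them, so they lie in one summand, and each non-empty subset of them is cut out inside that summand. Thus $\chi$ shatters $d-1$ tuples there, and $d$ is bounded.
\end{proof}

\subsection{Sparsity}
Let $\sigma:R\to R$ be the successor function. An \emph{operator} is a function $A=\sum_{j=0}^da_j\sigma^j$ with $a_j\in\Z$, so that $Ar_n=\sum_j a_jr_{n+j}$. Operators are definable in $(\Z,<,+,R)$, and the sets $\{z\in R:Az<c\}$ are definable in $R_\ind$.

Following \cite{semenov}, $R$ is \emph{sparse} if every operator is identically zero, eventually positive or eventually negative, and for every eventually positive $A$ there is $\Delta$ with $Ar_{n+\Delta}>r_n$ for all $n$. It is \emph{almost sparse} if the same holds with finitely many exceptional $n$ allowed throughout.

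\begin{defn}\label{nearlysparse}
Say that $R$ is \emph{nearly sparse} if
\begin{enumerate}
\item[(N1)] $\liminf_n r_{n+1}/r_n>1$; and
\item[(N2)] for every operator $A$ there is $C\in\N$ such that each $n\geq C$ satisfies $|Ar_n|\leq C$ or $|Ar_n|\geq r_{n-C}$.
\end{enumerate}
\end{defn}

\begin{example}\label{examples}
The following predicates are nearly sparse.
\begin{enumerate}[(i)]
\item Almost sparse predicates. Here (N2) is immediate, and $r_{n+1}/r_n$ has a limit in $(1,\infty]$; see \cite[Theorem~2.27]{tong} and \cite[\S3.1]{okura}.
\item Predicates with $r_n=c\theta^n+O(1)$, for real $c>0$ and $\theta>1$. Indeed, if $A=p(\sigma)$ then $Ar_n=cp(\theta)\theta^n+O(1)$. This is bounded if $p(\theta)=0$, and comparable in size to $r_n$ otherwise.
\item Predicates with $r_n\mid r_{n+1}$ for all $n$, since $Ar_n$ is then a multiple of $r_n$.
\end{enumerate}
The set $\{\lfloor(3/2)^n\rfloor:n\in\N\}$ falls under (ii) but is not almost sparse. The operator $2\sigma-3$ is bounded on it, and is not eventually zero, since otherwise some $r_n>0$ would be divisible by every power of $2$. In (iii), the ratios $r_{n+1}/r_n$ need not converge.
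\end{example}

\begin{prop}\label{coloured}
If $R$ is nearly sparse, then $R_\ind$ has the same definable sets as the coloured order on $(R,<)$ whose colours are the residue classes and the sets $\{z:Az<c\}$, for operators $A$ and $c\in\Z$.
\end{prop}
\begin{proof}
The colours are definable in $R_\ind$, and linear congruences are Boolean combinations of residue conditions on single variables. It remains to show that every inequality
\begin{equation}\label{ineq}
A_1r_{i_1}+\dots+A_nr_{i_n}<c
\end{equation}
defines, in the variables $r_{i_1},\dots,r_{i_n}$, a set definable in the coloured order. We induct on $n$, the case $n=1$ being trivial. Let $n\geq2$. By symmetry, we may restrict to $i_1\geq\dots\geq i_n$.

Let $C$ be given by (N2) for $A_1$. There are constants $K,L\geq1$ such that
\[|c|+\sum_{j\geq2}|A_jr_{i_j}|<Kr_{i_2+L}\]
for all such tuples. By (N1), there is $\Delta\geq C$ with $r_{i+\Delta-C}\geq Kr_{i+L}$ for all $i$. We distinguish finitely many cases, each definable in the coloured order.

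If $i_1-i_2=\delta<\Delta$, the first two terms of \eqref{ineq} combine to $(A_1\sigma^\delta+A_2)r_{i_2}$, and the induction hypothesis applies. If $A_1r_{i_1}$ equals a given integer in $[-C,C]$, we move it to the right-hand side and apply the induction hypothesis. In the remaining case, $i_1\geq i_2+\Delta$ and $|A_1r_{i_1}|\geq r_{i_1-C}\geq Kr_{i_2+L}$. Then \eqref{ineq} is equivalent to $A_1r_{i_1}<0$.
\end{proof}

\section{Reduction to the induced structure}\label{sec:reduction}

In this section, $R\subseteq\N$ is an arbitrary infinite set, and $\cR$ is any relational expansion of $R_\ind$. Write $\cZ(\cR)$ for the expansion of $(\Z,<,+,R)$ by the relations of $\cR$. Note that $\cZ(R_\ind)$ and $(\Z,<,+,R)$ have the same definable sets. Our goal is the following theorem.

\begin{theorem}\label{transfer}
The structure $\cZ(\cR)$ is distal if and only if $\cR$ is distal, and it is NIP if and only if $\cR$ is NIP.
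\end{theorem}

We first show that quantifiers can be restricted to $R$. The argument is Cooper's elimination procedure \cite{cooper}, and is akin to the collapse results of database theory \cite{BenLib}. Schulz \cite{schulz} makes a related analysis of Presburger arithmetic with a predicate.

Call a formula \emph{bounded} if it is built from Presburger formulas and relations of $\cR$ by Boolean connectives and quantifiers $\exists z\in R$, in such a way that the relations of $\cR$ are applied only to variables bound by these quantifiers. Substituting a Presburger-definable function for a free variable preserves boundedness.

\begin{lemma}\label{breakpoints}
Let $\phi(x;y)$ be bounded, with $|x|=1$. There are $m,n\in\N$ with $m,n\geq1$, and a non-empty finite set $T$ of Presburger-definable functions $t(y,z)$ with $|z|=n$, satisfying the following. For non-empty $B\subseteq\Z^y$, put
\[D_B:=\{t(b,e):t\in T,\ b\in B,\ e\in R^n\}.\]
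\begin{enumerate}[(i)]
\item If $a\leq a'$ are congruent modulo $m$ and $[a,a']\cap D_B=\emptyset$, then $a$ and $a'$ have the same $\phi$-type over $B$.
\item Every integer has the same $\phi$-type over $B$ as some $d+r$, with $d\in D_B$ and $|r|\leq m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Eliminate quantifiers in the Presburger subformulas, and let $z$ list the remaining bound variables, with a dummy variable if there are none. Now $x$ occurs only in atoms $cx+s(y,z)>0$ and in congruences, where $c\neq0$ and $s$ is affine. Let $m$ be a common multiple of the moduli, and let $T$ consist of the zero function and the functions $\lfloor-s(y,z)/c\rfloor$.

Under the hypotheses of (i), every atom has the same truth value at $(a,b,e)$ as at $(a',b,e)$, for all $b\in B$ and $e\in R^n$. As all quantifiers range over $R$, (i) follows.

For (ii), let $a\in\Z$, and let $d$ be a point of $D_B$ nearest to $a$. If $|a-d|\leq m$, we are done. Otherwise, choose $a'\equiv a\pmod m$ between $d$ and $a$ with $1\leq|a'-d|\leq m$, and apply (i).
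\end{proof}

\begin{prop}\label{bounded}
In $\cZ(\cR)$, every formula is equivalent to a bounded formula.
\end{prop}
\begin{proof}
If $P$ is $R$ or a relation of $\cR$, then $P(x)$ is equivalent to $\exists z\in R^{|x|}\,(z=x\wedge P(z))$, where the conjunct $P(z)$ is omitted if $P=R$. Bounded formulas are closed under Boolean combinations. If $\phi(x;y)$ is bounded and $|x|=1$, then Lemma \ref{breakpoints}(ii), applied to singletons $B$, shows that $\exists x\,\phi(x;y)$ is equivalent to the bounded formula
\[\bigvee_{t\in T}\ \bigvee_{|r|\leq m}\exists z\in R^n\ \phi(t(y,z)+r;y).\qedhere\]
\end{proof}

Next we show that parameters from $\Z$ can be replaced, definably, by parameters from $R$.

\begin{lemma}\label{embedded}
For every formula $\chi(u;y)$ of $\cZ(\cR)$, there are a formula $\chi^*(u;w)$ of $\cR$ and a function $h:\Z^y\to R^w$, definable in $\cZ(\cR)$, such that for all $e\in R^u$ and $b\in\Z^y$,
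\[\cZ(\cR)\models\chi(e;b)\iff\cR\models\chi^*(e;h(b)).\]
In particular, every subset of $R^u$ definable in $\cZ(\cR)$ is definable in $\cR$.
\end{lemma}
\begin{proof}
We may assume that $\chi$ is bounded and that its Presburger subformulas are quantifier-free. All variables other than $y$ now range over $R$. Each atom involving $y$ has the form $\lambda(z)<s(y)$ or $\lambda(z)\equiv s(y)\pmod m$, where $\lambda$ is linear, $s$ is affine, and $z$ consists of variables ranging over $R$.

Fix $b$. If $\{z\in R^{|z|}:\lambda(z)<s(b)\}$ is non-empty, then $\lambda$ attains its maximum on this set, say at $z^*$, and the set is defined by $\lambda(z)\leq\lambda(z^*)$. If $\{z\in R^{|z|}:\lambda(z)\equiv s(b)\}$ has an element $z^*$, then it is defined by $\lambda(z)\equiv\lambda(z^*)$. Accordingly, replace each such atom by
\[v=v'\wedge\lambda(z)\leq\lambda(z')\qquad\text{or}\qquad v=v'\wedge\lambda(z)\equiv\lambda(z')\pmod m,\]
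using new variables $v,v',z'$ for each atom. Taking $v\neq v'$ accounts for the empty set. The result is a formula $\chi^*(u;w)$ of $\cR$, and for every $b$ there is $c\in R^w$ such that $\chi(u;b)$ and $\chi^*(u;c)$ agree on $R^u$. Let $h(b)$ be the lexicographically least such $c$.

The last assertion follows because every element of $R$ is definable in $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
If $\cZ(\cR)$ is NIP, then so is the definable structure $\cR$. If $\cZ(\cR)$ is distal, take a system of strong honest definitions in $\cZ(\cR)$ for a given formula of $\cR$. Its restriction to $R$ is definable in $\cR$ by Lemma \ref{embedded}, so $\cR$ is distal.

For the converses, fix $\phi(x;y)$ with $|x|=1$. By Proposition \ref{bounded} we may assume that it is bounded. Let $m,n,T$ be as in Lemma \ref{breakpoints}, and let $B\subseteq\Z^y$ be finite and non-empty.

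Suppose that $\cR$ is NIP. Every $\phi$-type over $B$ realised in $\Z$ is realised by some $t(b_1,e)+r$, with $t\in T$, $|r|\leq m$, $b_1\in B$ and $e\in R^n$. Fix $t,r,b_1$, and apply Lemma \ref{embedded} to $\chi(z;y_1,y):=\phi(t(y_1,z)+r;y)$. The $\phi$-type in question is determined by the $\chi^*$-type of $e$ over $h(\{b_1\}\times B)$, and there are polynomially many of these. Hence $\phi$ is NIP.

Suppose now that $\cR$ is distal. By Lemma \ref{embedded}, every formula $\chi(z;y')$ of $\cZ(\cR)$ has a system of strong honest definitions when $z$ is restricted to range over $R$. Indeed, take a system for $\chi^*$ in $\cR$, and substitute $h(y'^{(i)})$ for its $i$th parameter.

Call $\gamma(x;y_1,y_2,z)$, where $z=(z_1,z_2)$, a \emph{cell formula} if it is
\[x=t(y_1,z_1)\qquad\text{or}\qquad t(y_1,z_1)<x<t'(y_2,z_2)\ \wedge\ x\equiv r\pmod m,\]
where $t,t'\in T$ and $0\leq r<m$, and one of the two inequalities may be omitted. There are finitely many cell formulas. For each of them, put
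\[\chi^+_\gamma(z;y_1,y_2,y):=\forall x\,(\gamma\to\phi(x;y)),\qquad\chi^-_\gamma(z;y_1,y_2,y):=\forall x\,(\gamma\to\neg\phi(x;y)),\]
and fix systems $\Psi^\pm_\gamma$ for these formulas, with $z$ ranging over $R^{2n}$.

Let $a\in\Z$. Either $a\in D_B$, or $a$ lies in a maximal interval of $\Z\setminus D_B$. By Lemma \ref{breakpoints}(i), there are a cell formula $\gamma$, tuples $b_1,b_2\in B$, and $e\in R^{2n}$ such that $\gamma(x;b_1,b_2,e)$ holds of $a$ and decides $\phi$ over $B$. Choose $\psi^\pm\in\Psi^\pm_\gamma$ and tuples $c^\pm$ from $B$ such that $\psi^\pm(z;c^\pm)$ holds of $e$ and decides $\chi^\pm_\gamma$ over $\{(b_1,b_2,b):b\in B\}$. Then $a$ satisfies
\begin{equation}\label{shd}
\exists z\in R^{2n}\,\big(\psi^+(z;c^+)\wedge\psi^-(z;c^-)\wedge\gamma(x;b_1,b_2,z)\big).
\end{equation}
Let $a'$ satisfy \eqref{shd} with witness $e'$, and let $b\in B$. If $\phi(a;b)$ holds, then so does $\chi^+_\gamma(e;b_1,b_2,b)$, hence $\chi^+_\gamma(e';b_1,b_2,b)$, and hence $\phi(a';b)$. If $\phi(a;b)$ fails, the same argument with $\chi^-_\gamma$ shows that $\phi(a';b)$ fails. Thus \eqref{shd} decides $\phi$ over $B$. It is an instance, with parameters from $B$, of one of finitely many formulas that depend only on $\phi$. These formulas form a system of strong honest definitions for $\phi$.
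\end{proof}

\begin{cor}\label{nearlydistal}
If $R$ is nearly sparse, then $(\Z,<,+,R)$ is distal. So is its expansion by any family of subsets of $R$.
\end{cor}
\begin{proof}
Combine Proposition \ref{coloured}, Fact \ref{basic}(iii) and Theorem \ref{transfer}.
\end{proof}

\section{Main construction}\label{sec:main}

Graphs are simple and undirected. This section is devoted to the following theorem.

\begin{theorem}\label{embedding}
For each $k\geq1$, let $G_k$ be a non-empty finite graph with no cycle of length at most $k$. Then there is a graph $E$ on $\N$, containing every $G_k$ as an induced subgraph, such that $(\N,<,E)$ is NIP.
\end{theorem}

The construction iterates an operation that places a new neighbour of every vertex on each side of every vertex.

\begin{defn}
Let $H$ be a finite linearly ordered graph with vertex set $V$. The ordered graph $\Gamma H$ is obtained by adding distinct new vertices $c^-(u,v)$ and $c^+(u,v)$ for all $u,v\in V$, each adjacent only to $v$. The \emph{cluster} of $u\in V$ is ordered as
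\[\{c^-(u,v):v\in V\}\ <\ u\ <\ \{c^+(u,v):v\in V\},\]
where each of the two sets is ordered according to $v$. The clusters are intervals of $\Gamma H$, ordered according to $u$.
\end{defn}

Order each $G_k$ arbitrarily, and let $H_k:=\Gamma^kG_k$. New vertices are added as leaves, so $G_k$ is an induced subgraph of $H_k$, and the two graphs have the same cycles. For $m\leq k$, let $V_m\subseteq H_k$ be the vertex set of $\Gamma^{k-m}G_k$; thus $V_0\supseteq V_1\supseteq\dots\supseteq V_k$ and $|V_m|\geq3^{k-m}$. For $m<k$, let $c^\pm_m:V_{m+1}^2\to V_m$ be the maps that produce $V_m$ from $V_{m+1}$. We regard $H_k$ as a structure in the language consisting of $<$, the edge relation $E$, and, for all $m\in\N$, the predicate $V_m$ and the graphs of $c^\pm_m$. Symbols that we have not interpreted are empty.

\begin{prop}\label{uniform}
The family $(H_k:k\geq1)$ is uniformly NIP.
\end{prop}

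Fix an $\aleph_2$-saturated elementary extension $M$ of a non-principal ultraproduct of the $H_k$. As each $H_k$ is finite, it suffices to prove that $M$ is NIP. The following hold in $M$ for all $m\in\N$.
\begin{enumerate}
\item[(P1)] $V_0=M$, and $(V_m,<)$ is an infinite discrete linear order with endpoints. It is the disjoint union of $V_{m+1}$ and the images of the injections $c^\pm_m$, and is ordered by clusters as above.
\item[(P2)] The only neighbour of $c^\pm_m(u,v)$ in $V_m$ is $v$.
\item[(P3)] The graph $E$ has no cycles.
\end{enumerate}

Let $V_\infty:=\bigcap_mV_m$. The \emph{rank} of $x\in M$ is $\infty$ if $x\in V_\infty$, and otherwise the largest $m$ with $x\in V_m$. An element of finite rank $m$ is uniquely of the form $c^\pm_m(u,v)$. We call $u$ and $v$ its \emph{constituents}; both have rank greater than $m$.

Paths are finite and do not repeat vertices. A path with both ends in $V_m$ lies in $V_m$, since otherwise a vertex of least rank on it would contradict (P2). Hence the same is true of $V_\infty$. We call the connected components of the graph on $V_\infty$ \emph{trees}.

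Collapsing each cluster to its centre gives a weakly increasing map $V_m\to V_{m+1}$. Composing these maps, we obtain for each $N\in\N$ a weakly increasing map $\pi_N:M\to V_N$ that is the identity on $V_N$. Explicitly, $\pi_N(x)$ is found by passing repeatedly to the first constituent until $V_N$ is reached.

\begin{defn}
A set $X\subseteq M$ is \emph{closed} if it contains the constituents of each of its elements of finite rank, and every path with both ends in $X\cap V_\infty$. A bijection $f:X\to Y$ between countable closed sets is \emph{good} if
\begin{enumerate}
\item[(G1)] $f$ preserves ranks, and $f(c^\pm_m(u,v))=c^\pm_m(f(u),f(v))$ whenever $c^\pm_m(u,v)\in X$;
\item[(G2)] $f$ restricts to a graph isomorphism $X\cap V_\infty\to Y\cap V_\infty$;
\item[(G3)] for each $m\in\N$, the restriction of $f$ to $X\cap V_m$ is a partial elementary map of the pure linear order $(V_m,<)$.
\end{enumerate}
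\end{defn}

By quantifier elimination for discrete orders, (G3) says that $f$ preserves the order, the distances in $(V_m,<)$ between points, and their distances to the endpoints. Distances take values in $\N\cup\{\infty\}$.

Inverses of good maps, and unions of countable chains of good maps, are good. Good maps also preserve all atomic formulas and their negations. For $E$, this follows from (G2), (G1) and (P2): if $x$ has finite rank, not exceeding the rank of $y$, then $E(x,y)$ holds exactly when $y$ is the second constituent of $x$.

We now show that good maps can be extended. Elements of infinite rank are handled by the density of the neighbourhoods, and elements of finite rank by the order alone.

\begin{lemma}\label{infiniterank}
If $f:X\to Y$ is good and $x\in V_\infty$, then $f$ extends to a good map defined at $x$.
\end{lemma}
\begin{proof}
Assume that $x\notin X$. If the tree of $x$ meets $X$, we add the vertices of a shortest path from $X\cap V_\infty$ to $x$ one at a time. It therefore suffices to treat two cases:
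\begin{enumerate}[(a)]
\item $x$ is adjacent to some $b\in X\cap V_\infty$;
\item the tree of $x$ does not meet $X$.
\end{enumerate}
In both cases $X\cup\{x\}$ is closed. We seek $x'\in V_\infty$ that lies on the same side of $f(a)$ as $x$ does of $a$, for every $a\in X$. In case (a) we also require that $x'$ be adjacent to $f(b)$, and in case (b) that no path join $x'$ to $Y\cap V_\infty$.

By saturation, it suffices to satisfy finitely many of these conditions. So fix a finite $X_0\subseteq X$ and $m,L\in\N$, where $L=0$ in case (a). Put $N:=m+L+1$. For $a\in X_0$, the point $\pi_N(a)$ lies in $X$, so it differs from $x=\pi_N(x)$, and it lies on the same side of $x$ as $a$ does. Also $f(\pi_N(a))=\pi_N(f(a))$ by (G1). By (G3), there is $w\in V_N$ that lies on the same side of $\pi_N(f(a))$ as $x$ does of $\pi_N(a)$, for every $a\in X_0$. Thus every element of $\pi_N^{-1}(w)$ satisfies the order conditions for $X_0$.

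Let $y_0:=f(b)$ in case (a), and $y_0:=w$ in case (b). Define
\[y_{j+1}:=c^+_{N-1-j}(w,y_j)\qquad(0\leq j\leq L).\]
Then $y_{L+1}$ lies in $V_m\cap\pi_N^{-1}(w)$. In case (a) it is adjacent to $f(b)$. In case (b), the path $y_{L+1},\dots,y_0$ meets $V_N$ only in $y_0$. By (P3), the path from $y_{L+1}$ to any vertex of $V_N$, if there is one, is this path followed by a path inside $V_N$. So $y_{L+1}$ is at graph distance greater than $L$ from $Y\cap V_\infty$. This proves that $x'$ exists.

The order conditions give $x'\notin Y$, and $Y\cup\{x'\}$ is closed. Extend $f$ by $x\mapsto x'$. Condition (G1) is clear. Condition (G2) holds because, in case (a), closedness makes $b$ the only neighbour of $x$ in $X\cap V_\infty$, and $f(b)$ the only neighbour of $x'$ in $Y\cap V_\infty$. For (G3), the cluster of $x$ in $V_m$ has infinitely many points on each side of $x$. It is disjoint from $X$, because $X$ is closed and $x\notin X$. Hence $x$ is at infinite distance in $(V_m,<)$ from $X\cap V_m$ and from the endpoints. The same holds for $x'$ and $Y$.
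\end{proof}

\begin{lemma}\label{finiterank}
If $f:X\to Y$ is good and $x$ has finite rank, then $f$ extends to a good map defined at $x$.
\end{lemma}
\begin{proof}
Let $D$ be the smallest set that contains $x$ and the constituents of each of its elements of finite rank. Ranks increase on passing to constituents, so $D$ is countable and has finitely many elements of each finite rank. Applying Lemma \ref{infiniterank} countably many times, we may assume that $D\cap V_\infty\subseteq X$. Then $Z:=X\cup D$ is closed, and every element of $Z\setminus X$ has finite rank.

It suffices to extend $f$ to a map $g$ on $Z$ satisfying (G1) and (G3). Such a map is injective by (G3), has closed image by (G1), and satisfies (G2) because $Z\cap V_\infty\subseteq X$. The requirements form a countable set of formulas over $Y$ in the unknowns $g(d)$, $d\in Z\setminus X$. Take finitely many of them. Let $m$ exceed the rank of every $d\in Z\setminus X$ that they mention, and every $j$ for which they refer to $(V_j,<)$. Let $Z'$ consist of $X$, the elements of $D$ of rank less than $m$, and the constituents of these elements. Then $Z'\setminus X$ is finite.

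By (G3) and saturation, $f|_{X\cap V_m}$ extends to a partial elementary map $g$ of $(V_m,<)$ with domain $Z'\cap V_m$. Extend $g$ successively to the elements of $Z'$ of rank $m-1,\dots,0$ by the rule
\[g(c^\pm_j(u,v)):=c^\pm_j(g(u),g(v)).\]
This agrees with $f$ on $X$, and preserves the ranks below $m$.

By (P1), the pure order $(V_j,<)$ is interpreted in the pure order $(V_{j+1},<)$, as the union of $V_{j+1}$ and two copies of $V_{j+1}^2$. Our rule says that $g$ respects this interpretation. So if $g|_{Z'\cap V_{j+1}}$ is elementary for $(V_{j+1},<)$, then $g|_{Z'\cap V_j}$ is elementary for $(V_j,<)$. By downward induction, this holds for every $j\leq m$. The chosen requirements are therefore satisfied, and saturation completes the proof.
\end{proof}

By Lemmas \ref{infiniterank} and \ref{finiterank}, the good maps form a back-and-forth system. Thus \emph{every good map is elementary}.

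Write $\cl(S)$ for the smallest closed set containing $S$. It is obtained by closing first under constituents and then under paths. Each of its elements is definable from a finite subset of $S$, it is countable if $S$ is, and every elementary bijection $S\to S'$ extends to an elementary bijection $\cl(S)\to\cl(S')$.

\begin{proof}[Proof of Proposition \ref{uniform}]
Let $(a_i:i<\omega_1)$ be an indiscernible sequence of finite tuples in $M$, and let $b$ be a finite tuple. We show that the type of $(b,a_i)$ is eventually constant, which suffices by Fact \ref{basic}(ii).

Let $C:=\cl(\bigcup_ia_i)$. In each tree that meets both $\cl(b)$ and $C$, choose a vertex of $C$, and let $P$ be the countable set of chosen vertices. Put $B:=\cl(\cl(b)\cup P)$. This is a countable set that meets the same trees as $\cl(b)$. Choose $\alpha<\omega_1$ such that $P\subseteq\cl(a_{<\alpha})$, where $a_{<\alpha}:=\bigcup_{i<\alpha}a_i$. For $i\geq\alpha$, put $C_i:=\cl(a_{<\alpha}\cup a_i)$.

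The set $B\cup C_i$ is closed. Indeed, if a tree meets both $B$ and $C_i$, then the two intersections are connected and share a vertex of $P$, so their union is connected.

The sequence $(a_i:i\geq\alpha)$ is indiscernible over $a_{<\alpha}$. Hence there are functions $F_n$, definable over $a_{<\alpha}$, such that $C_i=\{F_n(a_i):n\in\N\}$ for all $i\geq\alpha$. Each sequence $(F_n(a_i):i\geq\alpha)$ is indiscernible, and so it is constant or strictly monotone. For fixed $d\in B$ and $m,n\in\N$, the following are therefore eventually independent of $i$.
\begin{itemize}
\item Whether $F_n(a_i)$ is less than, equal to, or greater than $d$.
\item The distance between $F_n(a_i)$ and $d$ in $(V_m,<)$, if both lie in $V_m$. In the strictly monotone case it is eventually infinite, as only countably many points are at finite distance from $d$.
\item Whether $E(d,F_n(a_i))$ holds. Here we use that $E$ has no $4$-cycles, so that the formula $E(x;y)$ is NIP.
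\end{itemize}
There are countably many triples $(d,m,n)$, so all these data are constant from some $\beta<\omega_1$ onwards.

Let $i,j\geq\beta$. The identity on $B$ and the elementary map $F_n(a_i)\mapsto F_n(a_j)$ then combine to a bijection $B\cup C_i\to B\cup C_j$. It satisfies (G1), because $B$ and $C_i$ are both closed. It satisfies (G2) and (G3), because these are conditions on at most two points at a time. It is therefore good, hence elementary, and it sends $(b,a_i)$ to $(b,a_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Form the sum of the $H_k$ over the ordered set of positive integers. The expanded index structure is a coloured order, so the sum is NIP by Proposition \ref{uniform} and Lemma \ref{sum}. Placing the finite orders $H_1,H_2,\dots$ one after another gives a definable order of type $\omega$ on the sum, which we use to identify its universe with $\N$. The reduct to this order and $E$ is as required.
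\end{proof}

\begin{cor}\label{Nexample}
There is a graph $E$ on $\N$, without the strong Erd\H{o}s--Hajnal property, such that $(\N,<,E)$ is NIP. In particular, $(\N,<,E)$ has no distal expansion.
\end{cor}
\begin{proof}
We choose the $G_k$ by the deletion method of Erd\H{o}s \cite{erdos}. Fix $k\geq4$ (for smaller $k$, take a single vertex). For large $n$, consider the random graph on $n$ vertices with edge probability $50k^2/n$. The expected number of cycles of length at most $k$ is bounded independently of $n$. The probability that some two disjoint sets of size at least $n/(5k)$ have no edge between them is at most $4^ne^{-2n}$, which tends to $0$. So some graph has fewer than $n/2$ such cycles and no such pair of sets. Delete a vertex from each of these cycles to obtain $G_k$.

Any two subsets of $G_k$ of size at least $|G_k|/k\geq n/(2k)$ contain disjoint subsets of size at least $n/(5k)$. There is thus an edge between them. There is also a non-edge between them, since $G_k$ has no $4$-cycle. Hence no graph containing every $G_k$ as an induced subgraph has the strong Erd\H{o}s--Hajnal property. Now apply Theorem \ref{embedding} and Fact \ref{seh}.
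\end{proof}

\section{Coding by a single predicate}\label{sec:coding}

We first show that every expansion of $(\N,<)$ by finitely many relations is reflected in a single predicate. With Corollary \ref{Nexample}, this already answers Question \ref{q:tong}.

\begin{prop}\label{universal}
Let $\cN$ be an expansion of $(\N,<)$ by finitely many relations. There is $R\subseteq\N$ such that $(\Z,<,+,R)$ defines a copy of $\cN$, is NIP if and only if $\cN$ is, and is distal if and only if $\cN$ is.
\end{prop}
\begin{proof}
Taking the Cartesian product of the non-empty relations, we may assume that $\cN=(\N,<,P)$ with $P\subseteq\N^n$ and $n\geq1$. Let $s_i:=(i+2^n)!$ and $S:=\{s_i:i\in\N\}$. This set is nearly sparse, and the colours in Proposition \ref{coloured} are all finite or cofinite. So $S_\ind$ has the same definable sets as $(S,<)$. Let $\mathcal{S}$ be the expansion of $S_\ind$ by the image $P'$ of $P$ under $i\mapsto s_i$. By Theorem \ref{transfer}, $\cZ(\mathcal{S})$ is NIP, or distal, exactly when $\cN$ is.

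The map $F(z_0,\dots,z_{n-1}):=\sum_j2^jz_j$ is injective on $S^n$. Indeed, $F(z)=\sum_id_is_i$, where $d_i:=\sum\{2^j:z_j=s_i\}<s_{i+1}/s_i$. The digits $d_i$ are therefore determined by $F(z)$, and their binary expansions determine $z$. Put
\[R:=\{2s:s\in S\}\cup\{2F(z)+1:z\in P'\}.\]
Then $(\Z,<,+,R)$ and $\cZ(\mathcal{S})$ have the same definable sets.
\end{proof}

To obtain a predicate close to $\theta^n$, we use an operator that almost annihilates this sequence. Applied to a perturbation of the sequence, it recovers the perturbation.

\begin{theorem}\label{perturb}
Let $U=\{u_0<u_1<\cdots\}\subseteq\N$ be nearly sparse. Suppose that there are integers $a_0,\dots,a_d$ and $C$, with $a_d\neq0$, such that $|\sum_ja_ju_{n+j}|\leq C$ for all $n$. Let $\tau:\N\to\N$ tend to infinity. Then there are integers $0\leq e_n\leq\tau(n)$ such that $r_n:=u_n+e_n$ is strictly increasing and, for $R:=\{r_n:n\in\N\}$, the structure $(\Z,<,+,R)$ is NIP and has no distal expansion.
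\end{theorem}
\begin{proof}
Let $(\N,<,E)$ be as in Corollary \ref{Nexample}. List its vertices and edges in one sequence, in which each vertex $w$ is followed by the edges $\{v,w\}$ with $v<w$, in increasing order of $v$. Let $J\subseteq\N$ be the set of positions of the edges. For $i\in J$, let $g(i)<h(i)<i$ be the positions of the two ends of the edge at position $i$. Let $\cI$ be the expansion of $(\N,<)$ by $J$ and the graphs of $g$ and $h$. It is interpretable in $(\N,<,E)$, so it is NIP.

\medskip
\emph{Step 1: placing $\cI$ on $U$.} Let $\mathcal{C}$ be the coloured order of Proposition \ref{coloured} for $U$, transported to $\N$ along $u_n\mapsto n$. Its language is countable. By Ramsey's theorem and diagonalisation, there is an infinite $W\subseteq\N$ such that each sentence has the same truth value in all substructures $[n,n')$ of $\mathcal{C}$ with $n<n'$ sufficiently large elements of $W$.

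Let $K:=\max_j|a_j|$. By (N1), $u_{n+1}-u_n\to\infty$. So we can choose $n_0<n_1<\cdots$ in $W$ such that, writing $s_i:=u_{n_i}$, we have
\begin{enumerate}[(a)]
\item $n_0\geq d$ and $n_{i+1}>n_i+3d+2$;
\item $s_0>2C$ and $s_{i+1}>Ks_i+2C$;
\item $\tau(n)\geq s_i$ and $u_{n+1}-u_n>s_i$ for all $n\geq n_{i+1}$.
\end{enumerate}
Form the sum over $\cI$ of the coloured orders $[0,n_1),[n_1,n_2),[n_2,n_3),\dots$. The predicates added in $\cI^+$ are finite or cofinite, so the sum is NIP by Lemma \ref{sum}. It defines $\mathcal{C}$, as well as the copy of $\cI$ on $\{n_i:i\in\N\}$. Transporting back to $U$, we find that the expansion $\mathcal{U}$ of $U_\ind$ by the copy of $\cI$ on $\{s_i:i\in\N\}$ is NIP. By Theorem \ref{transfer}, so is $\cZ(\mathcal{U})$.

\medskip
\emph{Step 2: the predicate.} For $i\in J$, put
\[e_{n_i}:=s_{g(i)},\qquad e_{n_i+d+1}:=s_{h(i)},\]
and put $e_n:=0$ for all other $n$. Since $g(i),h(i)<i$, condition (c) gives $e_n\leq\tau(n)$ and $u_n+e_n<u_{n+1}$ for all $n$. So $r_n=u_n+e_n$ is strictly increasing. The set $R$ is definable in $\cZ(\mathcal{U})$, and hence $(\Z,<,+,R)$ is NIP.

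\medskip
\emph{Step 3: recovering the graph.} Let $A$ be the operator $\sum_ja_j\sigma^j$ on $R$, and define in $(\Z,<,+,R)$ the relation
\[\rho(x,y):\iff\exists z\in R\ \big(|Az-a_dx|\leq C\ \wedge\ |A\sigma^{d+1}z-a_dy|\leq C\big).\]
We claim that $\rho(s_v,s_w)$ holds if and only if $(v,w)=(g(i),h(i))$ for some $i\in J$.

Call $n$ \emph{marked} if $e_n\neq0$. By (a), each window $[n,n+d]$ contains at most one marked point, and two marked points at distance at most $2d+1$ are $n_i$ and $n_i+d+1$ for some $i\in J$. Moreover,
\[\Big|Ar_n-\sum_ja_je_{n+j}\Big|\leq C\qquad\text{for all }n.\]
For $i\in J$, it follows that $z=r_{n_i-d}$ witnesses $\rho(s_{g(i)},s_{h(i)})$.

Conversely, suppose that $|Ar_n-a_ds_v|\leq C$. Then $\sum_ja_je_{n+j}$ is within $2C$ of $a_ds_v$. By (b) this sum is non-zero, so it equals $a_js_{v'}$, where $a_j\neq0$ and $e_{n+j}=s_{v'}$. If $v'\neq v$, then (b) gives
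\[|a_js_{v'}-a_ds_v|\geq s_{\max(v,v')}-Ks_{\min(v,v')}>2C,\]
a contradiction. So the window $[n,n+d]$ contains a marked point $p$ with $e_p=s_v$. If $z=r_n$ witnesses $\rho(s_v,s_w)$, then in the same way $[n+d+1,n+2d+1]$ contains a marked point $p'$ with $e_{p'}=s_w$. As $0<p'-p\leq2d+1$, we have $(p,p')=(n_i,n_i+d+1)$ for some $i\in J$. This proves the claim.

The definable relation $\rho(x,y)\vee\rho(y,x)$ thus contains an induced copy of $E$, and so it does not have the strong Erd\H{o}s--Hajnal property. Fact \ref{seh} completes the proof.
\end{proof}

\begin{cor}\label{final}
Let $\theta>1$ be algebraic, and let $\tau:\N\to\N$ tend to infinity. There is $R\subseteq\N$, with $|r_n-\theta^n|\leq\tau(n)$ for all large $n$, such that $(\Z,<,+,R)$ is NIP and has no distal expansion.
\end{cor}
\begin{proof}
Choose a strictly increasing sequence $(u_n)$ in $\N$ with $u_n=\lfloor\theta^n\rfloor$ for all large $n$. It is nearly sparse by Example \ref{examples}(ii). If $\sum_ja_jX^j\in\Z[X]$ is a non-zero polynomial vanishing at $\theta$, then $\sum_ja_ju_{n+j}$ is bounded. Apply Theorem \ref{perturb}. For large $n$, we get $-1<r_n-\theta^n\leq\tau(n)$ and $\tau(n)\geq1$.
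\end{proof}

Finally, we can say exactly which growth rates force distality.

\begin{cor}
Let $\theta\in(1,\infty]$. The structure $(\Z,<,+,R)$ is distal for every $R\subseteq\N$ with $r_{n+1}/r_n\to\theta$ if and only if $\theta$ is transcendental or infinite.
\end{cor}
\begin{proof}
If $\theta$ is transcendental or infinite, then every such $R$ is sparse \cite[Lemma~2.26]{LP}, and the structure is distal by \cite{okura} or Corollary \ref{nearlydistal}. If $\theta$ is algebraic, apply Corollary \ref{final} with $\tau(n)=n$.
\end{proof}

\end{document}
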